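# Weak covering and $\aleph_\omega^{\aleph_0}$: a short proof of Schindler's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schindler proved that if $2^{\aleph_1}<\aleph_\omega$, $\aleph_\omega^{\aleph_0}>\aleph_{\omega_1}$, and there is a measurable cardinal, then there is an inner model with a Woodin cardinal. We show by an elementary counting argument that, under these arithmetic hypotheses, no inner model of GCH computes the successor of $\aleph_{\omega_1}$ correctly. Schindler's theorem then follows from the statement of weak covering at that one cardinal. A short supplement removes the hypothesis on $2^{\aleph_1}$, keeping only a bound on $2^{\aleph_0}$.

## 1. Introduction

Throughout, $\kappa=\aleph_{\omega_1}$. Cardinals and cofinalities are computed in $V$ unless stated otherwise.

### Previous results

Gitik and Mitchell [4, Theorem 5.1] showed that if $2^{\aleph_0}<\aleph_\omega$ and $\aleph_\omega^{\aleph_0}>\kappa$, then there is a sharp for a model with a strong cardinal. Schindler [11] reached a Woodin cardinal.

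> **Schindler's theorem.** If $2^{\aleph_1}<\aleph_\omega$, $\aleph_\omega^{\aleph_0}>\aleph_{\omega_1}$, and there is a measurable cardinal, then there is an inner model with a Woodin cardinal.

His proof reopens the proof of the covering lemma for the core model $K$. It compares $K$ with collapsed hulls, analyses the extenders and drops in the resulting iteration trees, and lifts mice back into $K$. It also uses three theorems of pcf theory: the interval theorem, localization, and the representation of $\kappa^+$ along a club.

Gitik, Schindler and Shelah [5, Theorem 1.1] obtained a stronger conclusion by building a "stable core model". If $2^{\aleph_0}<\aleph_\omega$, $2^{\aleph_1}<\kappa$ and $\aleph_\omega^{\aleph_0}>\kappa$, then $M_n^\#(X)$ exists for all $n<\omega$ and all bounded $X\subseteq\kappa$. We do not reprove that conclusion. These are the two earlier proofs of Schindler's theorem known to me.

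### What is new

We derive Schindler's theorem from an elementary fact about arbitrary models of GCH.

**Theorem 1.** *Assume that $2^{\aleph_1}<\kappa$ and that $\mu^{\aleph_0}\ge\kappa$ for some cardinal $\mu<\kappa$. If $W$ is a transitive model of ZFC + GCH with $\kappa\in W$, then $|\mathcal P(\kappa)\cap W|\le\kappa$. In particular, $(\kappa^+)^W<\kappa^+$.*

To pass to Woodin cardinals we quote just one result.

> **Core model theorem** (Jensen–Steel [7, Theorem 1.1], building on [8, 9, 14]). If there is no inner model with a Woodin cardinal, then there is an iterable proper class premouse $K\models\mathrm{ZFC}$ such that $(\lambda^+)^K=\lambda^+$ for every singular cardinal $\lambda$. Like every premouse satisfying ZFC, $K$ satisfies GCH.

**Corollary 2.** *If $2^{\aleph_1}<\kappa$ and $\mu^{\aleph_0}\ge\kappa$ for some cardinal $\mu<\kappa$, then there is an inner model with a Woodin cardinal.*

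*Proof.* Otherwise $W=K$ contradicts Theorem 1. ∎

The case $\mu=\aleph_\omega$ contains Schindler's theorem. The measurable cardinal disappears because of [7]. If it is kept, one can instead take for $W$ Steel's core model [14], with the weak covering theorem of Mitchell and Schimmerling [8]. So the simplification needs no inner model theory later than [11].

The earlier proofs also rest on the existence of a core model and on weak covering. All the further inner model theory in them is eliminated here, as are localization and club representation. The proof of Theorem 1 is in Section 2. It uses a textbook case of Shelah's interval theorem, which is proved in Section 3, so that Theorem 1 depends on nothing deeper than Fodor's lemma.

Section 4 is not needed for Schindler's theorem. It shows that in Corollary 2 it suffices to assume $2^{\aleph_0}<\kappa$. This gives a Woodin cardinal from exactly the hypotheses of Gitik and Mitchell, whereas both [5] and [11] assume a bound on $2^{\aleph_1}$.

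## 2. Proof of Theorem 1

Until the last step of this section we assume only that
$$2^{\aleph_0}<\kappa,\qquad \mu<\kappa\le\mu^{\aleph_0}.$$
Put $\rho=2^{\aleph_0}$. Since $\rho^{\aleph_0}=\rho$, we have $\rho<\mu$. Let $a$ be the set of successor cardinals in $(\rho,\mu]$, and let $P=\prod_{\nu\in a}\nu$. The set $a$ is countable, and the pointwise supremum of at most $\rho$ members of $P$ belongs to $P$.

**Proposition 3** (Shelah; proved in Section 3). *For every cardinal $\tau$ with $\rho\le\tau<\kappa$ there is an ultrafilter $U$ on $a$ such that the linear order $P/U$ has cofinality $\tau^+$.*

Below, "for large $\alpha$" means "for all but countably many $\alpha<\omega_1$". We identify functions with their graphs. Call a family $F\subseteq\prod_{\alpha<\omega_1}\aleph_{\alpha+1}$

- **thin** if $|\{g\restriction\beta:g\in F\}|<\kappa$ for each $\beta<\omega_1$;
- **bounded** if there is $b\in\prod_{\alpha<\omega_1}\aleph_{\alpha+1}$ such that each $g\in F$ satisfies $g(\alpha)<b(\alpha)$ for large $\alpha$.

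The subsets of $\kappa$ in $W$ will be coded by a thin family. We show that thin families are bounded, and then count as in the elementary proof of Silver's theorem.

**Lemma 4.** *Every thin family $F$ is bounded.*

*Proof.* Write $\rho=\aleph_{\alpha_0}$. In this proof $\alpha$ ranges over $[\alpha_0,\omega_1)$. By Proposition 3, choose an ultrafilter $U_\alpha$ on $a$ and a sequence $\langle f^\alpha_\xi:\xi<\aleph_{\alpha+1}\rangle$ in $P$ that is strictly increasing and cofinal modulo $U_\alpha$. For $g\in F$ and $\beta<\omega_1$ put
$$s_{g,\beta}=\sup_{\alpha<\beta}f^\alpha_{g(\alpha)}\in P .$$
This function depends only on $g\restriction\beta$, so $S_\beta=\{s_{g,\beta}:g\in F\}$ has size less than $\kappa$.

For each pair $(\alpha,\beta)$ with $|S_\beta|\le\aleph_\alpha$, choose an upper bound in $P$ for $S_\beta$ modulo $U_\alpha$. Let $h\in P$ be the pointwise supremum of these at most $\aleph_1$ functions. Then, for all $g\in F$ and $\beta<\omega_1$,
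$$s_{g,\beta}\le_{U_\alpha}h\quad\text{for large }\alpha. \tag{1}$$
Choose $b(\alpha)<\aleph_{\alpha+1}$ with $h<_{U_\alpha}f^\alpha_{b(\alpha)}$, and let $b$ be zero below $\alpha_0$.

Fix $g\in F$. The sets
$$X_\beta=\{\nu\in a:s_{g,\beta}(\nu)\le h(\nu)\}\qquad(\beta<\omega_1)$$
decrease with $\beta$. Since $a$ is countable, they are eventually equal to one set $X$. By (1), $X\in U_\alpha$ for large $\alpha$. For every $\alpha$ we have $X\subseteq X_{\alpha+1}$, so $f^\alpha_{g(\alpha)}\le h$ on $X$. Hence, for large $\alpha$,
$$f^\alpha_{g(\alpha)}\le_{U_\alpha}h<_{U_\alpha}f^\alpha_{b(\alpha)},$$
and therefore $g(\alpha)<b(\alpha)$. ∎

Say that a family $\mathcal H$ **catches** a set $x$ if $x\cap Y$ is uncountable for some $Y\in\mathcal H$.

**Lemma 5.** *If $|Z|<\kappa$, there is a family $\mathcal H(Z)\subseteq[Z]^{\aleph_1}$ of size at most $|Z|$ that catches every uncountable subset of $Z$.*

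*Proof.* Use induction on $\lambda=|Z|$. Take $\emptyset$ if $\lambda\le\aleph_0$, and $\{Z\}$ if $\lambda=\aleph_1$. Otherwise identify $Z$ with $\lambda$. No cardinal strictly between $\aleph_1$ and $\kappa$ has cofinality $\omega_1$. So the first $\omega_1$ elements of any uncountable subset of $\lambda$ are bounded in $\lambda$, and $\bigcup_{\delta<\lambda}\mathcal H(\delta)$ works. ∎

**Lemma 6.** *If $F$ is bounded, there is a family $\mathcal H$ of at most $\kappa$ sets, each of size $\aleph_1$, that catches every $g\in F$.*

*Proof.* Let $b$ be a bound, and fix injections $j_\alpha:b(\alpha)\to\aleph_\alpha$. For $\beta<\omega_1$ the set
$$Z_\beta=\{(\alpha,\xi):\alpha<\omega_1,\ \xi<b(\alpha),\ j_\alpha(\xi)<\aleph_\beta\}$$
has size less than $\kappa$. Let $g\in F$. For large limit $\alpha$ there is $\beta<\alpha$ with $(\alpha,g(\alpha))\in Z_\beta$. By Fodor's lemma, $g\cap Z_\beta$ is uncountable for some $\beta$. So $\mathcal H=\bigcup_{\beta<\omega_1}\mathcal H(Z_\beta)$ works. ∎

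**Proof of Theorem 1.** Since $W\models\mathrm{GCH}$, we can choose, in $V$, injections
$$c_\alpha:\mathcal P(\aleph_\alpha)\cap W\to\aleph_{\alpha+1}\qquad(\alpha<\omega_1).$$
For $A\in\mathcal P(\kappa)\cap W$ define $g_A(\alpha)=c_\alpha(A\cap\aleph_\alpha)$. The restriction $g_A\restriction\beta$ is determined by $A\cap\aleph_\beta$, for which there are at most $\aleph_{\beta+1}$ possibilities. So the functions $g_A$ form a thin family.

By Lemmas 4 and 6, there is a family $\mathcal H$ of at most $\kappa$ sets of size $\aleph_1$ that catches every $g_A$. Choose $Y_A\in\mathcal H$ with $g_A\cap Y_A$ uncountable.

If $A\ne B$, then $g_A(\alpha)\ne g_B(\alpha)$ for large $\alpha$, so $g_A\cap g_B$ is countable. The map $A\mapsto g_A\cap Y_A$ is therefore injective. Its values are subsets of members of $\mathcal H$, so
$$|\mathcal P(\kappa)\cap W|\le\kappa\cdot2^{\aleph_1}=\kappa. \qquad ∎$$

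*Sources of the ideas.* Lemma 5 is the classical argument, going back to Tarski, for bounding almost disjoint families. Lemma 6 and the coding $A\mapsto g_A$ follow Baumgartner and Prikry's proof of Silver's theorem [2]. Lemma 4 takes over the role that Shelah's localization theorem plays in [11], and shares with its proof the stabilization of an $\omega_1$-chain of subsets of a countable set. The general connection between pcf theory and trees with many branches is also due to Shelah; see [13, §2].

## 3. Proof of Proposition 3

The proposition is part of Shelah's pcf theory [12]; see also [1, 3]. The direct proof below follows Golshani's arrangement [6, §1] of Shelah's argument. From Section 2 it uses only the notation and Lemma 5.

For $X\subseteq a$, let $\operatorname{cof}(X)$ be the least size of a cofinal subset of $\prod_{\nu\in X}\nu$ under the pointwise order. Fix a cardinal $\tau$ with $\rho\le\tau<\kappa$.

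**Step 1.** *If $\sigma$ is an infinite cardinal and $E\subseteq P$ has size at most $\sigma$, there is $h\in P$ such that*
$$\operatorname{cof}(\{\nu\in a:f(\nu)\ge h(\nu)\})\le\sigma\quad\text{for all }f\in E.$$

For each $X\subseteq a$ with $\operatorname{cof}(X)>\sigma$, choose $h_X\in P$ such that no $f\in E$ satisfies $f\ge h_X$ on $X$. The pointwise supremum $h$ of these at most $\rho$ functions is as required.

**Step 2.** *Some $X\subseteq a$ has $\operatorname{cof}(X)=\tau^+$.*

Suppose not. Then the following holds.

> $(*)$ For every $E\subseteq P$ of size at most $\tau^+$ there is $D\subseteq P$ of size at most $\tau$ such that each member of $E$ is pointwise $\le$ some member of $D$.

Indeed, take $h$ from Step 1 with $\sigma=\tau^+$. By our supposition, each set $\{\nu:f(\nu)\ge h(\nu)\}$, for $f\in E$, has $\operatorname{cof}\le\tau$. For every $X$ with $\operatorname{cof}(X)\le\tau$, take a cofinal subset of $\prod_{\nu\in X}\nu$ of size at most $\tau$, and extend its members by $h$ outside $X$. Together these functions form a suitable $D$.

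Fix injections $e_\delta:\delta\to|\delta|$ for $\delta<\mu$. For $x\subseteq\mu$, let $\operatorname{cl}(x)$ be the closure of $x\cup\rho$ under the two partial operations $(\delta,\xi)\mapsto e_\delta(\xi)$ and $(\delta,\xi)\mapsto e_\delta^{-1}(\xi)$. If $|x|\le\rho$, then $|\operatorname{cl}(x)|=\rho$.

Since $\mu^{\aleph_0}\ge\kappa$, there is a family $\mathcal X$ of $\tau^+$ countable subsets of $\mu$. By recursion on $i<\omega_1$, simultaneously for all $x\in\mathcal X$, put
$$N_{x,i}=\operatorname{cl}\Big(x\cup\bigcup_{j<i}\operatorname{ran}d_{x,j}\Big),$$
and use $(*)$ to choose $D_i\subseteq P$ of size at most $\tau$ and functions $d_{x,i}\in D_i$ such that
$$d_{x,i}(\nu)>\sup(N_{x,i}\cap\nu)\quad\text{for all }\nu\in a.$$
Let $D=\bigcup_{i<\omega_1}D_i$, so $|D|\le\tau$. For $Y\in\mathcal H(D)$ put $M_Y=\operatorname{cl}(\bigcup_{d\in Y}\operatorname{ran}d)$. This set has size $\rho$.

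Fix $x\in\mathcal X$. The functions $d_{x,i}$ strictly increase with $i$, so some $Y\in\mathcal H(D)$ contains $d_{x,i}$ for unboundedly many $i<\omega_1$. Let $N=\bigcup_{i<\omega_1}N_{x,i}$. We show by induction on $\xi\in N$ that $\xi\in M_Y$.

This is clear if $\xi<\rho$. Otherwise $\nu=|\xi|^+$ belongs to $a$. Choose $i$ with $\xi\in N_{x,i}$ and $d_{x,i}\in Y$, and let $\delta=d_{x,i}(\nu)$. Then $\delta\in N\cap M_Y$ and $\xi<\delta<\nu$. Hence $e_\delta(\xi)\in N$ and $e_\delta(\xi)<|\delta|=|\xi|\le\xi$. By induction $e_\delta(\xi)\in M_Y$, and so $\xi\in M_Y$.

Thus every $x\in\mathcal X$ is a countable subset of one of the at most $\tau$ sets $M_Y$. This gives $\tau^+\le\tau\cdot\rho^{\aleph_0}=\tau$, a contradiction.

**Step 3.** Take $X$ from Step 2. The sets $X'\subseteq a$ with $\operatorname{cof}(X')\le\tau$ form an ideal that does not contain $X$. Let $U$ be an ultrafilter that contains $X$ and is disjoint from this ideal. Since $X\in U$, we have $\operatorname{cf}(P/U)\le\tau^+$. By Step 1 with $\sigma=\tau$, every subset of $P$ of size at most $\tau$ has a strict upper bound modulo $U$. Hence $\operatorname{cf}(P/U)=\tau^+$. ∎

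This completes the proof of Theorem 1, and hence of Schindler's theorem.

## 4. Supplement: no hypothesis on $2^{\aleph_1}$

The bound on $2^{\aleph_1}$ was used only in the last line of Section 2. One more published property of $K$ makes it unnecessary.

Schimmerling [10, Theorem 1.2] proved that $\square^{<\omega}_\lambda$ holds at every infinite cardinal $\lambda$ of an iterable Mitchell–Steel model, and so in $K$. Thus $K$ contains a sequence $\langle\mathcal C_\gamma:\gamma<(\kappa^+)^K,\ \gamma\text{ limit}\rangle$ such that:

- $\mathcal C_\gamma$ is a nonempty finite family of clubs in $\gamma$, each of order type at most $\kappa$;
- if $C\in\mathcal C_\gamma$ and $\eta<\gamma$ is a limit point of $C$, then $C\cap\eta\in\mathcal C_\eta$.

We use this sequence in the standard way to construct a good scale.

**Theorem 7.** *If $2^{\aleph_0}<\kappa$ and $\mu^{\aleph_0}\ge\kappa$ for some cardinal $\mu<\kappa$, then there is an inner model with a Woodin cardinal.*

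*Proof.* Suppose not. Then $K$ exists and $(\kappa^+)^K=\kappa^+$.

Work first in $K$. Let $Q$ be the set of functions $q$ defined on the infinite cardinals $\nu<\kappa$ with $q(\nu)<\nu^+$. Write $q<^*r$ if $q(\nu)<r(\nu)$ for all sufficiently large $\nu<\kappa$. Any family $\{r_i:i<\kappa\}\subseteq Q$ has the $<^*$-upper bound $\nu\mapsto\sup_{i<\nu}(r_i(\nu)+1)$.

We can therefore choose recursively a $<^*$-increasing sequence $\langle q_\gamma:\gamma<\kappa^+\rangle$ in $Q$ such that $r_C<^*q_\gamma$ whenever $\gamma$ is a limit and $C\in\mathcal C_\gamma$. Here
$$r_C(\nu)=\begin{cases}\sup_{\eta\in C}q_\eta(\nu)&\text{if }\operatorname{otp}C\le\nu,\\ 0&\text{otherwise.}\end{cases}$$

Now work in $V$, and put $g_\gamma(\alpha)=q_\gamma(\aleph_\alpha)<\aleph_{\alpha+1}$. The restriction $g_\gamma\restriction\beta$ is determined by $q_\gamma\restriction\aleph_\beta$, which is a subset of $\aleph_\beta\times\aleph_\beta$ lying in $K$. By GCH in $K$, the functions $g_\gamma$ form a thin family. By Lemmas 4 and 6 and the regularity of $\kappa^+$, there is a set $Y$ of size $\aleph_1$ such that
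$$B=\{\gamma<\kappa^+:g_\gamma\cap Y\text{ is uncountable}\}$$
is unbounded in $\kappa^+$.

Let $\delta<\kappa^+$ be a limit point of $B$ of cofinality $\omega_2$, and let $C\in\mathcal C_\delta$. Since $\operatorname{cf}\kappa=\omega_1$, we have $\operatorname{otp}C<\kappa$. For $i<\omega_2$ choose ordinals $\eta_i<\gamma_i<\zeta_i<\delta$ such that $\eta_i$ is a limit point of $C$, $\gamma_i\in B$, $\zeta_i\in C$, and $\zeta_i<\eta_j$ whenever $i<j$. Then
$$r_{C\cap\eta_i}<^*q_{\eta_i}<^*q_{\gamma_i}<^*q_{\zeta_i}.$$
Since $\gamma_i\in B$, we can choose a point $y_i=(\alpha_i,g_{\gamma_i}(\alpha_i))\in Y$ with $\alpha_i$ so large that
$$\sup_{\eta\in C\cap\eta_i}g_\eta(\alpha_i)<g_{\gamma_i}(\alpha_i)<g_{\zeta_i}(\alpha_i).$$
If $i<j$ and $\alpha_i=\alpha_j=\alpha$, then $\zeta_i\in C\cap\eta_j$, and so
$$g_{\gamma_i}(\alpha)<g_{\zeta_i}(\alpha)<g_{\gamma_j}(\alpha).$$
Thus the $y_i$ are $\aleph_2$ distinct members of $Y$, a contradiction. ∎
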